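# A viscoelastic bar with fixed ends need not converge to equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $\rho u_{tt}=(\sigma(u_x)+u_{xt})_x$ with a non-monotone stress $\sigma$ and both ends fixed. Whether every solution converges to an equilibrium has been open since the work of Andrews and Ball (1982). We show that the answer is no, even for $\sigma(w)=w^3-w$ and $C^\infty$ solutions, and for every density $\rho>0$. The stress can follow a prescribed slowly varying function forever. For analytic N-shaped $\sigma$ we characterize exactly when all solutions converge. We also obtain non-convergent solutions for a bar on an elastic foundation.

## 1. Introduction

We study
$$\rho u_{tt}=(\sigma(u_x)+u_{xt})_x-\alpha u\quad(0<x<1),\qquad u(0,t)=0,\quad u(1,t)=\mu. \tag{1}$$
Here $\rho>0$, $\alpha\ge0$ and $\alpha\mu=0$. The main case is $\alpha=0$. The case $\alpha>0$ is the microstructure model of Ball, Holmes, James, Pego and Swart [3].

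Throughout, $\sigma=W'\in C^\infty(\mathbb R)$ is *N-shaped*: $\sigma'<0$ on an interval $(c_-,c_+)$, $\sigma'>0$ outside $[c_-,c_+]$, and $\sigma(\pm\infty)=\pm\infty$. The three *phases* are
$$\Pi_1=(-\infty,c_-),\qquad \Pi_2=[c_-,c_+],\qquad \Pi_3=(c_+,\infty).$$
For $s\in\Sigma:=(\sigma(c_+),\sigma(c_-))$, let $z_k(s)$ be the root of $\sigma=s$ in $\Pi_k$. Then $z_1',z_3'>0>z_2'$.

A *solution* is a distributional solution for $t>0$ such that $u_x$ and $u_{xt}$ are bounded on compact time intervals. This is the regularity provided by the existence theory in [3, 8]. An *equilibrium* is a time-independent solution.

### Previous results

- For $\alpha=0$, Andrews and Ball [2] proved convergence in the sense of Young measures under a *nondegeneracy condition*: no nontrivial linear combination of the $z_k$ is constant on an interval. The condition fails for cubic and for piecewise linear $\sigma$.
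- Pego [8] proved strong convergence when a force, rather than a displacement, is prescribed at one end.
- Ball and Şengül [4] observed that Pego's method covers (1) with $\alpha=0$ under the nondegeneracy condition, and that this problem "remains open in general". They weakened the condition for the quasistatic equation ($\rho=\alpha=0$), where Pego [9] had proved convergence for strains with finitely many values.
- Park and Pego [7] constructed non-convergent solutions of the *quasistatic* equation, for cubic and for piecewise linear $\sigma$. Their strains are step functions with infinitely many values. In that equation the stress is independent of $x$, so equality and order of strains are preserved. Inertia destroys both properties.
- For $\alpha>0$ and double-well $W$, Friesecke and McLeod [5] proved strong convergence of all solutions of low energy.

To my knowledge, no non-convergent solution of (1) was known.

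### New results

Call $\mu$ *balanced* on a nonempty open interval $J\subset\Sigma$ if there are constants $\nu_1,\nu_2,\nu_3>0$ with
$$\nu_1+\nu_2+\nu_3=1,\qquad \nu_1z_1(s)+\nu_2z_2(s)+\nu_3z_3(s)=\mu\quad(s\in J).$$

**Theorem A.** *Let $\rho>0$ and let $\mu$ be balanced on $J$. If $\alpha>0$, assume also that $z_1,z_2,z_3$ are affine on $J$. Let $I\subset J$ be a compact interval and let $g\in C^1([0,\infty);I)$ satisfy $tg'(t)\to0$.*

*Then there are a curve of equilibria $(u^s)_{s\in I}$ with $\int_0^1\sigma(u^s_x)\,dx=s$, and a solution $u\in C^\infty([0,1]\times[0,\infty))$ of (1) with bounded strain, such that*
$$\|u(\cdot,t)-u^{g(t)}\|_{W^{1,p}}\to0\quad\text{as }t\to\infty,\quad\text{for all }p<\infty .$$

If $g$ is a nonconstant affine function of $\sin\log\log(t+e)$, the $\omega$-limit set is an arc of equilibria, and $u$ has no limit even in distributions.

**Theorem B.** *Let $\alpha=0$ and $\rho>0$. Assume that $\sigma$ is real analytic or that $\sigma'(\mu)\ne0$. The following are equivalent.*

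1. *Every solution converges to an equilibrium in $W^{1,p}$ for all $p<\infty$.*
2. *Every $C^\infty$ solution has a limit in distributions as $t\to\infty$.*
3. *$\mu$ is not balanced on any interval.*

*For analytic $\sigma$, condition 3 fails exactly when $z_1+z_2+z_3\equiv3\mu$. In particular, for $\sigma(w)=w^3-w$, all solutions converge if and only if $\mu\ne0$.*

The implication $3\Rightarrow1$ refines the known convergence results. The main novelty is its converse.

**Corollary C.** *Let $\sigma$ be odd and affine near each of its three zeros, and let $\mu=0$. Then for all $\rho>0$ and $\alpha\ge0$, equation (1) has a non-convergent $C^\infty$ solution. Such $\sigma$ exist arbitrarily $C^1$-close to $w^3-w$.*

So the low-energy restriction in [5] cannot be dropped for general double-well energies. Two cases are not settled here: the exact cubic with $\alpha>0$, and $3\Rightarrow1$ for non-analytic $\sigma$ at the two values $\mu=c_\pm$.

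### Method

Our argument has parallels with the approach of Simonett and Wilke [11] to the Westervelt equation. They treat a strongly damped wave equation as a heat equation followed by a time integration, and use maximal regularity. (For the bar, a related splitting is due to Pego [8].) They then show that along a curve of equilibria the eigenvalue zero is semisimple, with an explicit projection onto the kernel. In their problem this gives convergence to a point of the curve.

We evaluate the analogous projection on solutions whose strain is close to the curve only in $L^1$. This yields a scalar law for the drift along the curve, driven by the small set of points in the wrong phase. The law gives both directions of Theorem B.

The idea of steering the stress by releasing small sets from the unstable phase comes from Park and Pego [7]. With inertia, the initial strain that releases a point at a given time depends on the whole future stress at that point. We therefore prescribe the release times and find the initial data by Leray–Schauder continuation.

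## 2. The stress equation and dissipation

Norms $\|\cdot\|_p$ and unmarked integrals are taken over $x\in(0,1)$. Put
$$w=u_x,\qquad v=u_t,\qquad S=\sigma(w)+w_t,\qquad \theta(t)=\int S=\int\sigma(w).$$
Test (1) with $\varphi_x$, where $\varphi_x=0$ at $x=0,1$. Since $\alpha\mu=0$, we obtain the weak form of
$$w_t=S-\sigma(w),\qquad S_t=\rho^{-1}S_{xx}+f,\qquad S_x|_{x=0,1}=0, \tag{2}$$
where $f=\sigma'(w)(S-\sigma(w))-(\alpha/\rho)w$. When convenient we extend $w$ and $S$ to even $2$-periodic functions of $x$.

Maximal $L^p$-regularity gives $S_t,S_{xx}\in L^p$ locally in time, for all $p<\infty$. Hence $S$, $S_x$ and $v_t$ are continuous, and $v_t\in L^2_{\rm loc}(H^1_0)\cap H^1_{\rm loc}(H^{-1})$. We may therefore test (1) with $v$, and its time derivative with $v_t$. This gives
$$\frac{d}{dt}\int\Big(\frac\rho2v^2+W(w)+\frac\alpha2u^2\Big)=-\|w_t\|_2^2, \tag{3}$$
$$\frac d{dt}\big(\rho\|v_t\|_2^2+\alpha\|v\|_2^2\big)+\|w_{tt}\|_2^2\le\|\sigma'(w)\|_\infty^2\|w_t\|_2^2. \tag{4}$$
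Set $D=\|w_t\|_2^2+\|w_{tt}\|_2^2$. Note that $\|v\|_\infty\le\|w_t\|_2$ and $\|v_t\|_\infty\le\|w_{tt}\|_2$.

**Lemma 1.** *Suppose $w$ is bounded for $t\ge1$, which is automatic if $\alpha=0$. Then $D\in L^1(1,\infty)$, $\|w_t\|_2+\|v_t\|_2\to0$, and $w_t(x,t)\to0$ for a.e. $x$.*

*Proof.* For $\alpha=0$ we recall the boundedness argument of [1, 2]. The function $q=w-\rho\int_0^xv$ satisfies $q_t=S(0,t)-\sigma(w)$, and $q-w$ is bounded by (3). Moreover $\sigma(w_1)>\sigma(w_2)$ whenever $w_1-w_2$ exceeds a fixed constant. So $q(x,t)-q(x',t)$ decreases whenever it is large. The oscillation of $w$ is thus bounded, and its mean is $\mu$.

Since $W$ is bounded below, (3) and (4) give $D\in L^1$. The functions $\|w_t\|_2^2$ and $\rho\|v_t\|_2^2+\alpha\|v\|_2^2$ are nonnegative and integrable, with derivatives at most $CD$. Hence they tend to zero. Finally, $w_t(x,\cdot)\in H^1(1,\infty)$ for a.e. $x$ by Fubini's theorem. ∎

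## 3. The drift law

Fix $C_0$ and a compact interval $K\subset\Sigma$ of positive length. A *branch* over $K$ consists of a measurable $i:[0,1]\to\{1,2,3\}$ and functions $\phi,\psi$ with
$$\int\phi=0,\qquad\int\psi=1,\qquad\|\phi\|_{C^1}+\|\psi-1\|_{C^1}\le C_0\alpha,$$
such that for every $s\in K$ the functions
$$S^s=\phi+s\psi,\qquad w^s(x)=z_{i(x)}(S^s(x)),\qquad u^s(x)=\int_0^xw^s$$
satisfy $S^s_x=\alpha u^s$ and $u^s(1)=\mu$. Thus $u^s$ is an equilibrium with mean stress $s$. We use branches only for $\alpha$ so small that $\psi\ge\frac12$ and $S^s$ takes values in a fixed compact subset of $\Sigma$. For $\alpha=0$, simply $S^s\equiv s$.

Let $U^s=\partial_su^s$. Then
$$U^s_x=\psi\,z_i'(S^s),\qquad\psi_x=\alpha U^s,\qquad U^s(0)=U^s(1)=0. \tag{5}$$
Choose $M$ with $M'(s)=\int(U^s_x)^2$, so that $0<c\le M'\le C$. For a solution with $\theta(t)\in K$, define
$$Y(t)=M(\theta)+\int U_x^\theta\,(w-w^\theta)+\rho\int U^\theta v .$$
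Up to the factor $M'$, the last two terms are the projection of $(u-u^\theta,v)$ onto the kernel of the linearization at $u^\theta$.

Define $j(x,t)$ by $w(x,t)\in\Pi_{j(x,t)}$, and put
$$R(t)=\{x:j(x,t)\ne i(x)\},\qquad r=|R|,\qquad d=\|w_t\|_2+\rho\|v_t\|_2+r.$$

**Lemma 2.** *There are $\alpha_1,C>0$, depending only on $\sigma,K,C_0$, with the following property. Let $\alpha\le\alpha_1$ and $\rho\le C_0$. On any time interval where $\theta\in K$ and $|w|\le C_0$,*
$$\|w-w^\theta\|_1+|Y-M(\theta)|\le Cd, \tag{6}$$
$$\Big|Y'-\int_R\psi\,(z_j-z_i)(S^\theta)\,dx\Big|\le C(\sqrt r\,d+d^2). \tag{7}$$

*Proof.* For $s\in\Sigma$ and $w\in\overline{\Pi_k}$, the difference quotient $(\sigma(w)-s)/(w-z_k(s))$ extends continuously to $w=z_k(s)$ and never vanishes. By compactness and Taylor's theorem, on compact sets of such $(s,w)$,
$$|w-z_k(s)|\le C|\sigma(w)-s|,\qquad |w-z_k(s)-z_k'(s)(\sigma(w)-s)|\le C|\sigma(w)-s|^2. \tag{8}$$

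Put $e=\sigma(w)-S^\theta=S-S^\theta-w_t$. The function $S-S^\theta$ has mean zero, and
$$(S-S^\theta)_x=\rho v_t+\alpha(u-u^\theta). \tag{9}$$
Hence $\|e\|_2\le d+\alpha\|w-w^\theta\|_1$. By (8), $\|w-w^\theta\|_1\le C(\|e\|_2+r)$. For small $\alpha$ these inequalities give $\|e\|_2\le Cd$ and (6).

Write $U=U^\theta$. Integrating by parts and using (5) and (9),
$$\int\psi(w-w^\theta)=-\alpha\int U(u-u^\theta)=\rho\int Uv_t+\int U_x(e+w_t).$$
When we differentiate $Y$, the term $M'(\theta)\theta'$ cancels the term coming from $\partial_sw^s=U_x$. The other terms containing $\theta'$ are $O(d^2)$, since $|\theta'|\le C\|w_t\|_2$. Therefore
$$Y'=\int U_xw_t+\rho\int Uv_t+O(d^2)=\int\psi\,\big[w-w^\theta-z_i'(S^\theta)e\big]+O(d^2).$$
By (8), the bracket is $O(e^2)$ off $R$ and equals $(z_j-z_i)(S^\theta)+O(|e|)$ on $R$. The Cauchy–Schwarz inequality gives (7). ∎

## 4. Proof of Theorem A

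### 4.1. Reductions

Call the given parameters $(\rho_0,\alpha_0)$. Suppose $(w,S)$ comes from a solution with parameters
$$(\rho,\alpha)=\varepsilon(\rho_0,\alpha_0),\qquad\varepsilon=N^{-2},\quad N\in\mathbb N.$$
Extend it evenly and periodically. Then $(w,S)(Nx,t)$ solves (2) with parameters $(\rho_0,\alpha_0)$, and $\int_0^xw(Nx',t)\,dx'$ solves (1). This operation preserves equilibria, mean stress and $L^p$ distances of strains. So it suffices to prove the theorem for one small $\varepsilon=N^{-2}$, with a strain whose periodic extension is smooth.

Write $I=[g_1,g_2]$ and choose $\ell>0$ with
$$K=[g_1-3\ell,g_2+3\ell]\subset K'=[g_1-4\ell,g_2+4\ell]\subset J .$$
Put $P_k=z_k(K')$ and $P=[\min P_1,\max P_3]$. Our final strain will take values in $P$. We may therefore change $\sigma$ outside a large interval and assume it is affine near $\pm\infty$. Let $L=\sup|\sigma'|$.

In §§4.2–4.4, constants are independent of $\varepsilon$ and of the time horizon $T$ introduced below.

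### 4.2. The branch and the release schedule

There is a branch over $K$ with $i=1,2,3$ on $[0,x_-)$, $[x_-,x_+]$, $(x_+,1]$ respectively, where
$$x_-=\nu_1+O(\varepsilon),\qquad x_+=\nu_1+\nu_2+O(\varepsilon).$$
For $\alpha=0$ this is the definition of balance.

For $\alpha>0$, write $z_k(s)=\lambda_k+\gamma_ks$ on $J$. Given $x_\pm$, let $\lambda(x)=\lambda_{i(x)}$ and $\gamma(x)=\gamma_{i(x)}$. Let $Gh$ be the mean-zero solution of $y''=h-\int h$ with Neumann conditions. For small $|\alpha|$ the equations
$$\phi=\alpha G(\lambda+\gamma\phi),\qquad\psi=1+\alpha G(\gamma\psi)$$
have unique solutions in $C[0,1]$, and $\|\phi\|_{C^1}+\|\psi-1\|_{C^1}=O(|\alpha|)$. Since $G$ has a continuous kernel, $\phi,\psi\in C[0,1]$ are $C^1$ functions of $(\alpha,x_-,x_+)$. They define a branch provided
$$\int(\lambda+\gamma\phi)=0,\qquad\int\gamma\psi=0 .$$
By balance, both equations hold at $(\alpha,x_-,x_+)=(0,\nu_1,\nu_1+\nu_2)$. Their Jacobian determinant in $(x_-,x_+)$ at that point equals
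$$(z_2-z_1)(\gamma_3-\gamma_2)+(z_3-z_2)(\gamma_1-\gamma_2)>0,$$
with the $z_k$ evaluated anywhere in $J$. The implicit function theorem gives the branch.

For $s\in K$, define the positive functions
$$A(s)=\psi(x_-)\,(z_2-z_1)(S^s(x_-)),\qquad B(s)=\psi(x_+)\,(z_3-z_2)(S^s(x_+)).$$
They satisfy $A'\le-c$ and $B'\ge c$. Put
$$m(t)=\frac{\varepsilon}{1+t},\qquad a(t)=\frac{m(t)}{A(g(t))},\qquad b(t)=\frac{m(t)}{B(g(t))},\qquad F(s,t)=\frac{A(s)}{A(g(t))}-\frac{B(s)}{B(g(t))}.$$
Then
$$F(g(t),t)=0,\qquad\partial_sF\le-c. \tag{10}$$

Since $g(t+t_0)-g(t)\to0$ for fixed $t_0$, we may replace $g$ by a time shift and assume that $\sup(1+t)|g'|$ is small. Then $-a'$ and $-b'$ are at least $c\varepsilon(1+t)^{-2}$.

We aim to keep the interval $[x_--a(t),\,x_++b(t)]$ in phase 2 at time $t$, up to a small error. Define the outer intervals and the *zones*, for $n\ge0$, by
$$O^-=[0,x_--a(0)],\qquad Z_n^-=[x_--a(n),\,x_--a(n+1)],$$
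$$O^+=[x_++b(0),1],\qquad Z_n^+=[x_++b(n+1),\,x_++b(n)].$$
The zones have total length $O(\varepsilon)$, and $|Z_n^\pm|\ge c\varepsilon(1+n)^{-2}$.

### 4.3. A fixed-point problem for the initial strain

Let $X=\{w_0\in C[0,1]:\int w_0=\mu\}$. For $w_0\in X$, solve (2) with
$$w(\cdot,0)=w_0,\qquad S(\cdot,0)\equiv\int\sigma(w_0).$$
The nonlinearity is smooth with linear growth. So there is a unique global continuous mild solution, depending continuously on $w_0$.

Since $S(\cdot,0)$ is constant, maximal regularity holds up to $t=0$. In particular, $w_0\mapsto S$ is a compact map into $C([0,1]\times[0,T])$ for each $T$. The mean $\bar w$ satisfies $\rho\bar w''+\alpha\bar w=0$, $\bar w(0)=\mu$ and $\bar w'(0)=0$, so $\bar w\equiv\mu$. Hence $u=\int_0^xw$ solves (1), and (3) and (4) hold from $t=0$.

Given this $S$, a horizon $T\ge0$ and a number $\xi$, we now define a function $\omega$ on $[0,1]\times[0,T]$ that solves
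$$\omega_t=S(x,t)-\sigma(\omega) \tag{11}$$
for each $x$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. Put $t_n=\min(n,T)$ and
$$y_0^-=z_1(g(0)),\qquad y_0^+=z_3(g(0)),\qquad y_n^\pm=c_\pm+\chi(n-T)(\xi-c_\pm)\quad(n\ge1).$$
Let $\omega_n^\pm$ solve (11) with $\omega_n^\pm(x,t_n)=y_n^\pm$. Let $\chi_n^\pm$ be $\chi$ composed with the affine map that sends the outer endpoint of $Z_n^\pm$ to $0$ and the inner endpoint to $1$. Specify $\omega$ by:

- $\omega=\omega_0^\pm$ on $O^\pm$;
- $\omega=(1-\chi_n^\pm)\,\omega_n^\pm+\chi_n^\pm\,\omega_{n+1}^\pm$ on $Z_n^\pm$ at the single time $t=t_n$;
- $\omega(x,T)=\xi$ on $[x_-,x_+]$.

On zones with $n\ge T+1$ the second condition reduces to $\omega(x,T)=\xi$. So there are only finitely many distinct pieces, and they agree near their junctions. By uniqueness for (11), $\omega$ lies between $\omega_n^\pm$ and $\omega_{n+1}^\pm$ on $Z_n^\pm$ at all times.

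The function $\omega(\cdot,0)\in C[0,1]$ depends continuously on $(T,\xi,S)$. It is nondecreasing in $\xi$, and $\partial_\xi\omega(x,0)\ge e^{-LT}$ on $[x_-,x_+]$. Thus a unique $\xi$, continuous in $(T,S)$, gives $\int\omega(\cdot,0)=\mu$. With this $\xi$ set
$$\mathcal K(T,w_0)=\omega(\cdot,0)\in X .$$
At a fixed point $w_0=\mathcal K(T,w_0)$ we have $w=\omega$ on $[0,T]$.

The map $\mathcal K:[0,\infty)\times X\to X$ is continuous and sends bounded sets to relatively compact sets. Also $\mathcal K(0,\cdot)$ is a constant map, with value $w_*$ say. The Leray–Schauder continuation theorem [6; 10, Theorem 3.2] states that under these conditions the connected component $\mathcal C$ of
$$\{(T,w_0):w_0=\mathcal K(T,w_0)\}$$
containing $(0,w_*)$ is unbounded.

Call a fixed point *admissible* if $S\in K$ on $[0,1]\times[0,T]$ and $\xi\in P_2$. At $(0,w_*)$, balance gives $\xi=z_2(g(0))+O(\varepsilon)$, hence $S(\cdot,0)=g(0)+O(\varepsilon)$. So this point is admissible.

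### 4.4. A priori estimates

**Lemma 3.** *If $\varepsilon$ is small, every admissible fixed point has $S\in\operatorname{int}K$ on $[0,1]\times[0,T]$ and $\xi\in\operatorname{int}P_2$.*

*Proof.* **Step 1: phases.** The right side of (11) is at most $-\ell$ for $\omega\in[\max P_1,\min P_2]$, an interval containing $c_-$. It is at least $\ell$ for $\omega\in[\max P_2,\min P_3]$, which contains $c_+$. At the endpoints of $P$ it points into $P$.

Thus $P_1$ and $P_3$ are forward invariant, and $P_2$ is backward invariant. Put $t_*=1+|P|/\ell$. A solution starting at $c_-$ or $c_+$ enters $P_1$ or $P_3$, respectively, within time $t_*-1$. A solution starting in $\Pi_2$ enters $P_2$ within backward time $t_*-1$.

Consequently $w\in P$ everywhere, and $w$ lies in $P_1,P_2,P_3$ on $O^-,[x_-,x_+],O^+$ respectively. On the zones, for $0\le t\le T$,
$$\begin{aligned}&w\in P_2\text{ on }Z_n^\pm&&\text{if }t\le t_n-t_*,\\ &w\in P_1\text{ on }Z_n^-,\quad w\in P_3\text{ on }Z_n^+&&\text{if }t\ge t_n+t_*.\end{aligned} \tag{12}$$
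Indeed, in the first case $n\ge1$, so $y_n^\pm,y_{n+1}^\pm\in\Pi_2$. In the second case $n+1\le T$, so each of these values is $c_\pm$ or $y_0^\pm$. In both cases the claim holds for $\omega_n^\pm$ and $\omega_{n+1}^\pm$, and $w$ lies between them.

**Step 2: drift.** Let $\beta(t)$ be the total length of the zones with $|t-t_n|<t_*$. These zones have $n>t-t_*$, so $\beta\le Cm$. Each zone is counted for a time at most $2t_*$, so $\int_0^T\beta\,dt\le C\varepsilon$.

Outside these zones, (12) shows that $j=2$ on $[x_--a(t),x_++b(t)]$, with $j=1$ to the left and $j=3$ to the right. Hence $r\le Cm$ and
$$\int_R\psi\,(z_j-z_i)(S^\theta)\,dx=aA(\theta)-bB(\theta)+O(m^2+\beta).$$
Lemma 2 and Young's inequality give, for every $\eta>0$,
$$|Y'-mF(\theta,t)|\le\eta m+C_\eta h,\qquad h:=D+m^2+\beta. \tag{13}$$

**Step 3: energy.** The number $E_*=\sum\nu_kW(z_k(s))$ is independent of $s\in J$, since its derivative is $s\sum\nu_kz_k'(s)=0$. With $V_s(w)=W(w)-sw$ we have
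$$\int W(w)-E_*=\int V_s(w)-\sum_k\nu_kV_s(z_k(s)).$$
On $\Pi_1$ and $\Pi_3$, the function $V_s$ is minimal at $z_1(s)$ and $z_3(s)$. On $\Pi_2$, integrating (8) gives
$$V_s(w)\le V_s(z_2(s))-c\,(w-z_2(s))^2.$$

At $t=0$ choose $s=g(0)$. The strain equals $z_1(s)$ on $O^-$ and $z_3(s)$ on $O^+$, so
$$\int W(w_0)\le E_*+C\varepsilon-c\int_{x_-}^{x_+}\big(w_0-z_2(g(0))\big)^2dx .$$
At $t=T$ choose $s=\sigma(\xi)\in K'$. The strain equals $z_2(s)$ on $[x_-,x_+]$, so
$$\int W(w(\cdot,T))\ge E_*-C\varepsilon .$$
The other terms of the energy are $O(\varepsilon)$, because $u,v$ are bounded and $\rho,\alpha=O(\varepsilon)$. Thus (3) gives
$$\int_0^T\|w_t\|_2^2\,dt+\|\sigma(w_0)-g(0)\|_2^2\le C\varepsilon .$$
In particular $|\theta(0)-g(0)|+\|w_t(0)\|_2\le C\sqrt\varepsilon$.

Since $S_x(\cdot,0)=0$, the function $v_t(\cdot,0)=-(\alpha_0/\rho_0)u(\cdot,0)$ is bounded. Then (4) gives $\rho\|v_t\|_2^2+\int_0^TD\,dt\le C\varepsilon$. Also $\frac d{dt}\|w_t\|_2^2\le D$ and $S_x=\rho v_t+\alpha u$. We conclude that on $[0,T]$,
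$$\int_0^Th\,dt\le C\varepsilon,\qquad d\le C\sqrt\varepsilon,\qquad\|S-\theta\|_\infty\le C\varepsilon. \tag{14}$$

**Step 4: confinement.** Suppose $\theta$ reaches $g_2+2\ell$. Then it passes from $g_2+\ell$ to $g_2+2\ell$ during a time interval on which $\theta\ge g_2+\ell$. There $F\le-c\ell$ by (10). By (13) with $\eta=c\ell$, and (14), $Y$ increases by at most $C\varepsilon$ on that interval. By (6) and (14), it increases by at least $c\ell-C\sqrt\varepsilon$. This is impossible for small $\varepsilon$.

Likewise $\theta>g_1-2\ell$. By (14), $S\in\operatorname{int}K$.

Finally, $\sigma(\xi)=S(x,T)-w_t(x,T)$ on $[x_-,x_+]$. Hence $|\sigma(\xi)-\theta(T)|\le C\sqrt\varepsilon$, and $\xi\in\operatorname{int}P_2$. ∎

Fix such an $\varepsilon$. The admissible points form a nonempty closed subset of $\mathcal C$, which is open by Lemma 3. So every point of $\mathcal C$ is admissible, and its $w_0$ takes values in $P$. Since $\mathcal C$ is unbounded, admissible fixed points exist for arbitrarily large $T$.

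### 4.5. Smoothness

**Lemma 4.** *For each $k$ there are $C_k,p_k$, independent of $T$, such that every admissible fixed point has $w,S\in C([0,T];C^k(\mathbb R/2\mathbb Z))$ and*
$$\|w(t)\|_{C^k}+\|S(t)\|_{C^k}\le C_k(1+t)^{p_k}\qquad(0\le t\le T).$$

*Proof.* The case $k=0$ is known. Assume the claim for $k-1$. Then $f$ is polynomially bounded in $C^{k-1}$. The initial stress is constant and $\|\partial_xe^{t\partial_x^2/\rho}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$. So Duhamel's formula proves the claim of order $k$ for $S$.

By smooth dependence on parameters in (11), the functions $\omega_n^\pm$ and $w$ are $C^k$ in $x$. This includes $x=0,1$, near which $w=\omega_0^\pm$.

For the bound, let $\zeta$ be either $\omega_n^\pm$ or the restriction of $w$ to $Z_n^\pm$. By Step 1 above there is $\kappa>0$ such that $\sigma'(\zeta)\le-\kappa$ for $t\le t_n-t_*$, and $\sigma'(\zeta)\ge\kappa$ for $t\ge t_n+t_*$. For $1\le l\le k$,
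$$\partial_t\partial_x^l\zeta=-\sigma'(\zeta)\,\partial_x^l\zeta+f_l,$$
where $f_l$ is $\partial_x^lS$ plus a polynomial, with bounded coefficients, in lower $x$-derivatives of $\zeta$. This linear equation is exponentially stable in both time directions away from $t_n$:
$$|\partial_x^l\zeta(t)|\le Ce^{-\kappa|t-t_n|}|\partial_x^l\zeta(t_n)|+C\Big|\int_{t_n}^te^{-\kappa|t-t'|}|f_l(t')|\,dt'\Big| .$$
Use $1+t'\le(1+t)(1+|t-t'|)$ and induct on $l$. A polynomial bound in $t_n$ for $\|\zeta(t_n)\|_{C^k}$ then gives a polynomial bound in $t$ for $\|\zeta(t)\|_{C^k}$, uniformly in $n$ and $T$.

This applies first to each $\omega_n^\pm$, which is constant in $x$ at time $t_n$. It then applies to $w$ on $Z_n^\pm$ for $n<T+1$, because $\|\chi_n^\pm\|_{C^k}\le C(1+n)^{2k}$ and $n\le t_n+1$. Everywhere else $w$ equals one of the $\omega_n^\pm$. ∎

### 4.6. The limit and its asymptotics

Take admissible fixed points with $T\to\infty$. Lemma 4 and (2) bound all their space and time derivatives on bounded time intervals. A subsequence converges to a solution that is $C^\infty$ on $(\mathbb R/2\mathbb Z)\times[0,\infty)$.

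The limit has $S\in K$ and satisfies the conclusions of Step 1, with $t_n=n$. So Step 2 applies to it, and (13) holds for all $t$, with $\beta\in L^1(0,\infty)$. By Lemma 1, $h\in L^1(0,\infty)$ and $d\to0$.

Put $\Delta=Y-M(g)$. By (6), $\Delta=M(\theta)-M(g)+o(1)$. Also $\frac d{dt}M(g)=o(m)$, since $tg'\to0$.

Fix $\delta>0$. For large $t$, the inequality $\Delta\ge\delta$ implies $\theta-g\ge c\delta$. Then (10) and (13), with $\eta$ small, give
$$\Delta'\le-c_\delta m+C_\delta h .$$
Since $\int_0^\infty m\,dt=\infty$, the function $\Delta$ is below $\delta$ at arbitrarily late times. After such a time $\tau$ it cannot exceed $\delta+C_\delta\int_\tau^\infty h\,dt$. Hence $\limsup\Delta\le\delta$. Symmetrically, $\liminf\Delta\ge-\delta$.

Thus $\theta-g\to0$, and (6) gives $\|w-w^{g(t)}\|_1\to0$. The strains are bounded, so the convergence holds in every $L^p$ with $p<\infty$. This proves Theorem A. ∎

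## 5. Proofs of Theorem B and Corollary C

The implication $1\Rightarrow2$ is trivial, and $2\Rightarrow3$ follows from Theorem A.

**Proof of $3\Rightarrow1$.** By Lemma 1, $\|S-\theta\|_\infty\le\rho\|v_t\|_2\to0$, and
$$\sigma(w(x,t))-\theta(t)\to0\quad\text{for a.e. }x. \tag{15}$$
If $\theta$ converges, then so does the continuous function $w(x,\cdot)$ for a.e. $x$, because level sets of $\sigma$ are finite. Dominated convergence then gives convergence to an equilibrium. So suppose that $J_0=(\liminf\theta,\limsup\theta)$ is nonempty.

Let $s\in J_0\setminus\overline\Sigma$. Along a sequence of times with $\theta=s$, (15) shows that $w$ tends a.e. to the unique root of $\sigma=s$. This root must be $\mu$. The open set $J_0\setminus\overline\Sigma$ therefore has at most one point, so it is empty and $J_0\subset\Sigma$.

Let $\nu_k(t)=|\{x:w(x,t)\in\Pi_k\}|$. Given a compact interval $K\subset J_0$, choose compact time intervals $I_n$ with $\theta(I_n)=K$ and $\tau_n=\min I_n\to\infty$. By (15), for a.e. $x$ the phase of $w(x,\cdot)$ is constant on $I_n$ for large $n$. For $s\in K$, evaluate $\int w=\mu$ at a time in $I_n$ when $\theta=s$. Dominated convergence gives
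$$\sum_k\nu_k(\tau_n)z_k(s)\to\mu .$$
Exhausting $J_0$ by such $K$, we find a limit point $(\nu_1,\nu_2,\nu_3)$ of $(\nu_k(t))_k$ with $\sum\nu_kz_k\equiv\mu$ on $J_0$.

Differentiation shows that $\nu_2>0$ and $\nu_1+\nu_3>0$. By condition 3, one of $\nu_1,\nu_3$ vanishes. Using the symmetry $u\mapsto-u$, $\sigma(w)\mapsto-\sigma(-w)$, assume $\nu_3=0$. Then
$$\nu_1z_1+\nu_2z_2\equiv\mu\quad\text{on }J_0. \tag{16}$$
This identity cannot hold down to $s=\sigma(c_+)$, where $z_2'\to-\infty$ while $z_1'$ stays bounded. For analytic $\sigma$ it would extend to all of $\Sigma$, so that case is finished.

Otherwise $\sigma'(\mu)\ne0$. Then (16) cannot hold up to $s=\sigma(c_-)$ either, as this would force $\mu=c_-$. Hence $\overline{J_0}\subset\Sigma$, and $S(x,t)\in\Sigma$ for all $x$ when $t$ is large.

From then on $\Pi_1$ and $\Pi_3$ are forward invariant for $w_t=S-\sigma(w)$. So $j(x,t)$ is eventually equal to some $i(x)$, and $|\{i=k\}|=\nu_k$. By (16), this $i$ defines a branch over any compact interval $K\subset J_0$ of positive length. Up to a null set, $R(t)=\{i=1,\ j=2\}$, and $r(t)\to0$. At large times with $\theta\in K$, Lemma 2 gives
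$$Y'\ge cr-C(\sqrt r\,d+d^2)\ge\tfrac c2r-C(D+r^2)\ge-CD .$$
But $\theta$ crosses $K$ from top to bottom at arbitrarily late times. By (6), each crossing lowers $Y$ by at least $c|K|-o(1)$. This contradicts $D\in L^1$. ∎

**The analytic criterion.** For analytic $\sigma$, a balance identity extends to all of $\Sigma$. Near $c_-$ write $\sigma(c_-)-\sigma=H^{2k}$ with $H$ a local diffeomorphism. This shows that $z_1'/z_2'\to-1$ and $z_3'/z_2'\to0$ as $s\uparrow\sigma(c_-)$. Since $\sum\nu_kz_k'=0$, we get $\nu_1=\nu_2$. Similarly $\nu_2=\nu_3$. So balance means $z_1+z_2+z_3\equiv3\mu$. The roots of $w^3-w=s$ sum to zero, which gives the statement for the cubic. ∎

**Proof of Corollary C.** Near $s=0$ we have $z_1=-\lambda+\gamma s$, $z_2=-\gamma's$ and $z_3=\lambda+\gamma s$, with $\lambda,\gamma,\gamma'>0$. Thus $\mu=0$ is balanced, with weights proportional to $(\gamma',2\gamma,\gamma')$, and Theorem A applies.

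To approximate $w^3-w$, replace it near each zero by its tangent line, using symmetric cutoffs of width $\delta$. For small $\delta$ the result is odd and N-shaped, and the $C^1$ error is $O(\delta)$. ∎

## References

1. G. Andrews, On the existence of solutions to the equation $u_{tt}=u_{xxt}+\sigma(u_x)_x$, *J. Differential Equations* 35 (1980), 200–231.
2. G. Andrews and J. M. Ball, Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity, *J. Differential Equations* 44 (1982), 306–341.
3. J. M. Ball, P. J. Holmes, R. D. James, R. L. Pego and P. J. Swart, On the dynamics of fine structure, *J. Nonlinear Sci.* 1 (1991), 17–70.
4. J. M. Ball and Y. Şengül, Quasistatic nonlinear viscoelasticity and gradient flows, *J. Dynam. Differential Equations* 27 (2015), 405–442; arXiv:1401.2715.
5. G. Friesecke and J. B. McLeod, Dynamics as a mechanism preventing the formation of finer and finer microstructure, *Arch. Rational Mech. Anal.* 133 (1996), 199–247.
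6. J. Leray and J. Schauder, Topologie et équations fonctionnelles, *Ann. Sci. École Norm. Sup.* 51 (1934), 45–78.
7. S. Park and R. L. Pego, Convergence and non-convergence in a nonlocal gradient flow, arXiv:2308.04281.
8. R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, *Arch. Rational Mech. Anal.* 97 (1987), 353–394.
9. R. L. Pego, Stabilization in a gradient system with a conservation law, *Proc. Amer. Math. Soc.* 114 (1992), 1017–1024.
10. P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, *J. Funct. Anal.* 7 (1971), 487–513.
11. G. Simonett and M. Wilke, Well-posedness and long-time behavior for the Westervelt equation with absorbing boundary conditions of order zero, *J. Evol. Equ.* 17 (2017), 551–571.
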